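\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}_2\times\mathbb{Z}_2}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zd}{\mathcal{Z}^{\mathrm{3D}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ah}{\widehat{\mathsf{a}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
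\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Coloured 4D Young diagrams]{Generating functions for coloured 4D Young
diagrams and the $K$-theoretic Donaldson--Thomas invariants of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young found product formulae for three-dimensional Young diagrams coloured by
$G=\Z_n$ or $G=\ZZ$. We extend both formulae to weighted four-dimensional
diagrams, with four additional parameters, and then to tuples of diagrams. This
proves the formulae conjectured by Cao, Kool and Monavari for the $K$-theoretic
Donaldson--Thomas partition functions of $[\C^4/G]$. For $G=\Z_n$ we reduce the
problem to a theorem of Thimm in dimension three. For $G=\ZZ$ the
three-dimensional formula was also open. We prove it by a gluing argument and a
comparison with $G=\Z_4$, which passes through the quiver of pyramid partitions.
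\end{abstract}

\maketitle

\section{Introduction}

A \emph{4D Young diagram}, or \emph{solid partition}, is a finite set
$\pi\subset(\Z_{\geq0})^4$ such that $u\in\pi$ and $0\leq u'\leq u$
(coordinatewise) imply $u'\in\pi$. Its elements are called boxes. The diagrams in
which every box has fourth coordinate zero are the \emph{3D Young diagrams}. These
are counted by MacMahon's function $M(1,q)$, where
\[
M(x,q)=\prod_{k\geq1}(1-xq^k)^{-k}.
\]

Young \cite{Young} coloured the boxes of a 3D diagram by the elements of $\Z_n$ or
$\ZZ$, and wrote the resulting generating functions as products of MacMahon
functions. We will show that his formulae are specializations of formulae for 4D
diagrams. Each diagram is counted with a weight, which is the coloured version
\cite{CKM} of the weight of Nekrasov and Piazzalunga \cite{Nekrasov,NP}.

\begin{definition}
Let $t_1,t_2,t_3,y$ be variables with chosen square roots. Put $\kappa=t_1t_2t_3$
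and $t_4=\kappa^{-1}$. For a monomial $m\neq1$, let
\[
[m]=m^{1/2}-m^{-1/2},\qquad \eta(m)=\frac12\cdot\frac{m+1}{m-1}=-\eta(m^{-1}),
\]
and let $[1]=0$. For a Laurent polynomial $f=\sum f_m m$ with integer
coefficients, let $\overline f=\sum f_m m^{-1}$. If $f$ has no constant term, let
$\ah(f)=\prod [m]^{-f_m}$.
\end{definition}

\begin{definition}
Let $G$ be $\Z_n$ or $\ZZ=\{0,a,b,c\}$. Give $t_i$ the \emph{colour} $K_i\in G$,
where
\[
(K_1,K_2,K_3,K_4)=
\begin{cases}
(1,-1,0,0)&\text{if }G=\Z_n,\\
(a,b,c,0)&\text{if }G=\ZZ.
\end{cases}
\]
Give $y$ the colour $0$, and let colours add under multiplication. A box $u$ has
the colour of $t^u=t_1^{u_1}t_2^{u_2}t_3^{u_3}t_4^{u_4}$. We write $f^G$ for the
part of $f$ of colour $0$.
\end{definition}

\begin{definition}\label{def:weight}
For a 4D diagram $\pi$, let $|\pi|_g$ be the number of boxes of colour $g$, and let
$\mu(\pi)$ be the number of boxes $(i,i,i,j)$ with $i<j$. Put
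\begin{gather*}
Q_\pi=\sum_{u\in\pi}t^u,\qquad P=(1-t_1)(1-t_2)(1-t_3),\\
v_\pi=\bigl(Q_\pi-y\overline Q_\pi-\overline PQ_\pi\overline Q_\pi\bigr)^G,\qquad
\wt(\pi)=(-1)^{|\pi|_0+\mu(\pi)}\,\ah(v_\pi).
\end{gather*}
The \emph{$G$-coloured partition function} is
\[
\cZ_G=\sum_{\pi}\wt(\pi)\prod_{g\in G}q_g^{|\pi|_g}.
\]
\end{definition}

Lemma~\ref{lem:fixed} shows that $v_\pi$ has no constant term. The following
functions will take the place of the MacMahon functions. As usual,
$\Exp(f)=\exp\sum_{j\geq1}\psi_j(f)/j$, where $\psi_j$ raises every variable, and
every chosen square root, to the power $j$.

\begin{definition}
Let $q=\prod_{g}q_g$. For a function $f$ of the $t_i$ and a monomial $x$ in the
$q_g$, $g\neq0$, let
\[
\cM(f;x)=\Exp\Bigl(f\,x\sum_{k\geq1}[y^k]q^k\Bigr),\qquad
\tM(f;x)=\cM(f;x)\,\cM(f;x^{-1}).
\]
\end{definition}

\begin{theorem}\label{thm:zn}
Let $\omega_n=\eta(t_1^n)+\eta(t_2^n)+n\eta(t_3)+n\eta(t_4)$ and
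$q_{[i,j]}=q_i\cdots q_j$. Then
\[
\cZ_{\Z_n}=\cM(\omega_n;1)\prod_{0<i\leq j<n}
\tM\bigl(\eta(t_3)+\eta(t_4);\,q_{[i,j]}\bigr).
\]
\end{theorem}

Theorem~\ref{thm:zn} was conjectured by Cao, Kool and Monavari
\cite[Conjecture~5.13]{CKM}, and several special cases are known. The case $n=1$ is
Nekrasov's conjecture, proved by Kool and Rennemo \cite{KR}. The cohomological
limit was proved by Liu \cite{Liu}. When $y=t_4$ only 3D diagrams contribute; that
case was conjectured by Cirafici \cite{Cirafici} and proved by Thimm \cite{Thimm},
following Okounkov's proof \cite{Okounkov} for $n=1$. Thimm also announced work in
progress on the four-dimensional problem, along the lines of \cite{KR}. We take his
three-dimensional theorem as our starting point. Our main result concerns the other
group.

\begin{theorem}\label{thm:z2z2}
Let $\theta_i=\eta(t_i^2)+\eta(t_4)$ and
$\omega=2\eta(t_1^2)+2\eta(t_2^2)+2\eta(t_3^2)+4\eta(t_4)$. Then
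\[
\cZ_{\ZZ}=\cM(\omega;1)\cdot
\frac{\tM(\theta_1;q_bq_c)\,\tM(\theta_2;q_aq_c)\,\tM(\theta_3;q_aq_b)}
{\displaystyle\prod_{x\in\{q_a,\,q_b,\,q_c,\,q_aq_bq_c\}}\tM\bigl(1/[t_4];\,x\bigr)}.
\]
\end{theorem}

For example, the diagram with one box has weight $-[y]/[t_4]$, and the diagram with
$Q_\pi=1+t_3$ has weight $[y]\theta_3$. These are the coefficients of $q_0$ and
$q_0q_c$ on the right. If we put $y=t_4$ and then $t_4^{1/2}=1$, each 3D diagram
receives the weight $(-1)^{|\pi|}$, and Theorem~\ref{thm:z2z2} becomes the main
theorem of \cite{Young} (see the Appendix). Our proof does not use that theorem.

Theorem~\ref{thm:z2z2} was also conjectured in \cite[\S5]{CKM}. Its
three-dimensional case $y=t_4$ is posed as an open problem in \cite{Thimm}. Its
cohomological limit, conjectured also by Szabo and Tirelli \cite{ST}, is posed as
an open problem in \cite{Liu}. The earlier extensions of the $\ZZ$ formula that we
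know of go in other directions. Among them are the motivic invariants of Mozgovoy
and Reineke \cite{MR}, and Lin's work on 3D diagrams with one infinite leg
\cite{Lin}.

Both theorems extend to higher rank. Given colours $\vec g=(g_1,\dots,g_r)$,
Definition~\ref{def:rank} gives a series $\cZ^{\vec g}_G$ which counts $r$-tuples of
diagrams whose corner boxes have these colours. It depends on variables
$y_1,\dots,y_r$ and $w_1,\dots,w_r$. For $d\in(\Z_{\geq0})^G$ write
$\bq^d=\prod q_g^{d_g}$. If $\bq^d=q^k\prod_{g\in S}q_g$ with $k\geq0$ and
$\emptyset\neq S\subseteq G$, define $\Omega_d$ by the following table. In all
cases not listed, put $\Omega_d=0$.
\[
\begin{array}{c|l|c}
G&S&\Omega_d\\ \hline
\Z_n&G&\omega_n\\
&\text{a proper cyclic interval}&\eta(t_3)+\eta(t_4)\\ \hline
\ZZ&G&\omega\\
&\text{a coset of }\{0,K_i\},\ i=1,2,3&\theta_i\\
&\text{a set of odd size}&-1/[t_4]
\end{array}
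\]

\begin{theorem}\label{thm:rank}
For every $r\geq1$ and every $\vec g\in G^r$,
\[
\cZ^{\vec g}_G=\Exp\Bigl(\sum_d
\bigl[y_1^{d_{g_1}}\cdots y_r^{d_{g_r}}\bigr]\,\Omega_d\,\bq^d\Bigr).
\]
\end{theorem}

For trivial $G$ this is the main theorem of \cite{KR}. Cohomological formulae for
certain $\vec g$ were conjectured in \cite{ST}.

The proof of Theorem~\ref{thm:z2z2} has three steps. First, we count \emph{pairs} of
4D diagrams in two ways. This determines the dependence on $y$, and reduces the
problem to dimension three. Second, we show that the series for $\ZZ$ and for $\Z_4$
agree when $(t_1,t_2,t_3)=(t,t,t^2)$, because both can then be computed from the
quiver that governs pyramid partitions. Third, we find the poles of the $\ZZ$ series
by gluing each diagram to a $\Z_2$-coloured one. The poles determine each
coefficient of its logarithm up to a function of $\kappa$, and the second step fixes
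that function.

\section{Review: equivariant Euler characteristics}

We identify a virtual representation of a torus with its character $f=\sum f_mm$,
and write $\rk f=\sum f_m$, $\det f=\prod m^{f_m}$ and
$\lambda(f)=\prod(1-m)^{f_m}$. For a vector bundle $E$ we likewise write
$\lambda(E)=\sum(-1)^i\wedge^iE$. If $f$ has no constant term, then
\begin{equation}\label{eq:ahat}
\ah(f)=\det(f)^{-1/2}\,\lambda(-\overline f).
\end{equation}
If moreover $f=\phi-\kappa^{-1}\overline\phi$, then
$\det f=\kappa^{\rk\phi}\det(\phi)^2$ and
\begin{equation}\label{eq:half}
\ah(f)=\kappa^{\rk\phi/2}\det(\phi)\,\lambda(-f)
=\prod_{m\neq1,\kappa^{-1}}\Bigl(-\frac{[\kappa m]}{[m]}\Bigr)^{\phi_m}.
\end{equation}

Let a torus $\T$ act on a quasi-projective scheme $H$, and let $K_0^\T(H)$ be the
Grothendieck group of equivariant coherent sheaves.

\begin{theorem}[Thomason \cite{Thomason}]\label{thm:thomason}
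The pushforward $K_0^\T(H^\T)\to K_0^\T(H)$ becomes an isomorphism over the fraction
field of the representation ring of $\T$.
\end{theorem}

Suppose that $H$ has a proper equivariant map to a representation $U$ with no
trivial weight. A class $\mathcal F\in K_0^\T(H)$ pushes forward to
$f\cdot[\cO_U]$ for a Laurent polynomial $f$, and we put
\begin{equation}\label{eq:chi}
\chi(H,\mathcal F)=f/\lambda(U^*).
\end{equation}
For sheaves on the proper scheme $H^\T$ this is the usual Euler characteristic. By
Theorem~\ref{thm:thomason} it is therefore independent of the map to $U$. It
commutes with restriction to any subtorus which has no trivial weight on $U$.

Now let $A$ be a smooth quasi-projective $\T$-variety and $\Lambda$ an equivariant
vector bundle on it. Let $\sigma$ and $\tau$ be invariant sections of $\Lambda$ and
$\Lambda^*$ with $\tau(\sigma)=0$, and let $H$ be their common zero scheme. Then
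\[
\cK=(\wedge^\bullet\Lambda^*,\ \iota_\sigma+\tau\wedge)
\]
is a $2$-periodic complex. The components of $\sigma$ and $\tau$ act on it by maps
homotopic to zero, so its cohomology sheaves are $\cO_H$-modules. Let
$[\cK]\in K_0^\T(H)$ be the even cohomology minus the odd cohomology.

The next lemma is a form of the localization formula of Oh and Thomas \cite{OT}, with
the sign found in \cite{KR}. We include a proof. A superscript $\mathrm f$ denotes
the $\T$-fixed part.

\begin{lemma}\label{lem:loc}
Suppose that $H$ has a map to $U$ as above, that $H^\T$ is finite and reduced, and
that $\dim(T_xA)^{\mathrm f}=\dim\Lambda_x^{\mathrm f}$ for all $x\in H^\T$. Let
$k_x$ be the dimension of the kernel of
$d\sigma\colon(T_xA)^{\mathrm f}\to\Lambda_x^{\mathrm f}$. Then for every
equivariant vector bundle $\mathcal B$,
\[
\chi(H,[\cK]\otimes\mathcal B)=\sum_{x\in H^\T}(-1)^{k_x}\,
\mathcal B_x\,\lambda(\Lambda_x^*-T_x^*A).
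\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:thomason} we may write $[\cK]=\sum c_x[\cO_x]$, and compute
$c_x$ on any invariant neighbourhood of $x$. Choose an affine one which contains no
other point of $H^\T$, on which $\Lambda\cong\Lambda_x\otimes\cO$, and on which
$A^\T$ is cut out by a regular sequence of eigenfunctions. By the long exact
sequence in cohomology, reducing modulo such a function, of weight $m$, multiplies
the class of the complex by $1-m$. Hence
\[
\lambda\bigl(T_x^*A-(T_x^*A)^{\mathrm f}\bigr)[\cK]=[\cK|_{A^\T}]
=\lambda\bigl(\Lambda_x^*-(\Lambda_x^*)^{\mathrm f}\bigr)[\cK^{\mathrm f}],
\]
where $\cK^{\mathrm f}$ is the complex formed from $\Lambda^{\mathrm f}$ on $A^\T$.
It remains to show that $[\cK^{\mathrm f}]=(-1)^{k}[\cO_x]$, where $k=k_x$.

Let $l=\dim\Lambda^{\mathrm f}_x$. Choose a basis in which $d\sigma_1,\dots,d\sigma_k$
vanish at $x$, so that $d\sigma_{k+1},\dots,d\sigma_l$ are independent. The quadratic
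term of $\sum\sigma_i\tau_i=0$ shows that $d\tau_{k+1},\dots,d\tau_l$ vanish on
$\ker d\sigma$. Since $x$ is reduced, $(d\sigma,d\tau)$ is injective. Therefore
$\tau_1,\dots,\tau_k,\sigma_{k+1},\dots,\sigma_l$ are local coordinates on $A^\T$.

The complex $\cK^{\mathrm f}$ is the tensor product of the pairs of maps
$(\sigma_i,\tau_i)\colon\cO\rightleftarrows\cO$. Exchanging $\sigma_i$ with $\tau_i$
exchanges even and odd, so we may assume that $k=0$. The Koszul complex of $\sigma$
then resolves $\cO_x$ locally. As $\iota_\sigma\tau=0$, we have
$\tau=\iota_\sigma\gamma$ for some $\gamma$ of degree two, and
$\iota_\sigma+\tau\wedge=e^{-\gamma}\iota_\sigma e^{\gamma}$. So $\cK^{\mathrm f}$ is
locally isomorphic to the Koszul complex.
\end{proof}

We also need the rigidity principle, used in the same way in \cite{Okounkov}.

\begin{lemma}\label{lem:rigid}
Let $f$ be a Laurent polynomial in $x_1,\dots,x_r$ over a field. Suppose that
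$f(s^{j_1}x_1,\dots,s^{j_r}x_r)$ has a finite limit as $s\to\infty$, for all
$j\in\Z^r$ outside finitely many hyperplanes. Then $f$ is constant.
\end{lemma}

\begin{proof}
A nonconstant monomial of $f$ has positive degree in $s$ for some such $j$.
\end{proof}

\section{The spaces $A$ and $H$}\label{sec:spaces}

In this section we write the coefficients of our series as Euler characteristics, in
order to locate their poles. The spaces are coloured versions of those in \cite{KR}.
We work in any rank.

\begin{definition}\label{def:rank}
Fix $\vec g\in G^r$. Let $w_\alpha$ and $y_\alpha$, $1\leq\alpha\leq r$, be variables
of colours $g_\alpha$ and $0$. For a tuple $\vec\pi=(\pi_1,\dots,\pi_r)$ of 4D
diagrams, put $Q=\sum w_\alpha Q_{\pi_\alpha}$ and $\mu=\sum\mu(\pi_\alpha)$. Let
$d_g$ be the rank of the part of $Q$ of colour $g$. Define
\[
v_{\vec\pi}=\Bigl(\sum_\alpha(w_\alpha^{-1}Q-y_\alpha w_\alpha\overline Q)
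-\overline PQ\overline Q\Bigr)^G,\qquad
\cZ_G^{\vec g}=\sum_{\vec\pi}(-1)^{\mu+\sum_\alpha d_{g_\alpha}}\,
\ah(v_{\vec\pi})\,\bq^d.
\]
\end{definition}

When $r=1$, the series $\cZ_G^{(g)}$ is $\cZ_G$ with each $q_h$ replaced by $q_{h+g}$.

Fix $d$ and a graded vector space $V=\bigoplus V_g$ with $\dim V_g=d_g$. Put
$E_h=\bigoplus_g\Hom(V_g,V_{g+h})$. The trace pairing identifies $E_h^*$ with
$E_{-h}$. Consider operators $X_i\in E_{K_i}$, $1\leq i\leq4$, together with one
vector in $V_{g_\alpha}$ for each $\alpha$, such that the vectors generate $V$ under
the $X_i$. The group $\prod GL(V_g)$ acts freely on these data, and the quotient $A$
is smooth and quasi-projective \cite{King}. The spaces $V_g$ and $E_h$ descend to
vector bundles on $A$.

The torus $\T$ with coordinates $t_1,t_2,t_3,w_1,\dots,w_r$ acts by scaling $X_i$ by
$t_i^{-1}$ and the $\alpha$th vector by $w_\alpha^{-1}$. In equivariant $K$-theory,
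\[
TA=\sum_\alpha w_\alpha^{-1}V_{g_\alpha}+\sum_{i=1}^4t_i^{-1}E_{K_i}-E_0.
\]
Let $\Lambda=\bigoplus_{i=1}^3t_it_4E_{-K_i}$. Using commutators, define sections of
$\Lambda$ and $\Lambda^*$ by
\[
\sigma=([X_2,X_3],[X_3,X_1],[X_1,X_2]),\qquad
\tau=([X_1,X_4],[X_2,X_4],[X_3,X_4]).
\]
The Jacobi identity gives $\tau(\sigma)=0$. The zero scheme $H$ is the locus where
the $X_i$ commute. It is closed in the Quot scheme of finite length quotients of
$\cO_{\C^4}^{\oplus r}$.

The coefficients of the characteristic polynomials of the $X_i$ define a map
$H\to U$. This map is proper: the Quot scheme is proper over a symmetric power of
$\C^4$, which is finite over the product of four symmetric powers of $\C$. The
weights of $U^*$ have the form $t_i^k$ with $k>0$.

\begin{lemma}\label{lem:ext}
Let $I\subseteq J$ be monomial ideals of finite colength in $R=\C[x_1,\dots,x_N]$.
Let $u\in(\Z_{\geq0})^N$ and $\one=(1,\dots,1)$. The graded pieces
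\[
\Ext^i_R(R/I,R/J)_u\quad\text{and}\quad\Ext^{N-i}_R(R/J,R/I)_{-u-\one}
\]
vanish for $i\neq0$. For $i=0$, both have the dimension of $(R/J)_u$.
\end{lemma}

\begin{proof}
In the Taylor resolution $F_\bullet$ of $R/I$ we have $F_0=R$, and every generator of
$F_i$ with $i>0$ has the degree of a monomial in $I$. Adding $u$ to such a degree
gives the degree of a monomial in $J$. So $\Hom(F_i,R/J)_u=0$ for $i>0$, which proves
the claim for the first space. The second space is Serre dual to the first.
\end{proof}

For trivial $G$, the next lemma is due to Cao and Kool \cite{CK} and to Kool and
Rennemo \cite{KR}. Signs for orbifolds are also studied in \cite{Liu}, and in the
thesis of Schmiermann cited there.

\begin{lemma}\label{lem:fixed}
The scheme $H^\T$ is finite and reduced. Its points are the tuples $\vec\pi$ with the
given $d$. At such a point, $v_{\vec\pi}$ and $TA-\Lambda$ have no constant term, and
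\[
k_{\vec\pi}=\rho-\mu,
\]
where $\rho$ is the constant term of $\kappa E_0$.
\end{lemma}

\begin{proof}
A tuple $\vec\pi$ defines monomial ideals $I_\alpha\subseteq R=\C[x_1,\dots,x_4]$,
and hence a fixed point at which $V$ has character $Q$. The fixed part of the tangent
space of $H$ there is contained in the sum of the pieces of degree $k\one$, $k\in\Z$,
of the spaces $\Hom(I_\alpha,R/I_\alpha)=\Ext^1(R/I_\alpha,R/I_\alpha)$. These vanish
by Lemma~\ref{lem:ext}, so $\vec\pi$ is an isolated reduced point of $H^\T$. Since
$H^\T$ is proper, each of its connected components contains a point fixed by the
larger torus in which $t_4$ is independent. Such points are given by monomial ideals.
This proves the first two claims.

Now regard $V$ as a module over $R'=\C[x_1,x_2,x_3]$. The groups $\Ext^i_{R'}(V,V)$
are computed by the Koszul complex $C^0\to C^1\to C^2\to C^3$ of the operators
$X_1,X_2,X_3$, acting on $\End V$ by commutators. Its Euler characteristic is
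$\overline PQ\overline Q$.

Pairs of different diagrams contribute nothing to the fixed part. A single diagram
$\pi$ gives a module $\bigoplus_l t_4^l\,R'/J_l$, with
$J_0\subseteq J_1\subseteq\cdots$, and contributes
\[
\bigoplus_{l,j}\Ext^i_{R'}(R'/J_l,R'/J_j)_{(j-l)\one}.
\]
Apply Lemma~\ref{lem:ext}. The terms with $j\geq l$ occur only for $i=0$, and give
one dimension for each box $(k,k,k,j)\in\pi$ with $k\leq j$. The terms with $j<l$
occur only for $i=3$, and give one dimension for each box $(k,k,k,l)\in\pi$ with
$k<l$. Let $\nu$ be the total number of boxes $(k,k,k,k)$ in $\vec\pi$; this is the
constant term of $\sum w_\alpha^{-1}Q$. We have shown that the cohomology of
$(C^\bullet)^{\mathrm f}$ has dimensions
\[
\mu+\nu,\quad0,\quad0,\quad\mu.
\]
Thus $\overline PQ\overline Q$ has constant term $\nu$, and $v_{\vec\pi}$ has none.
Put $\mathcal W=\bigoplus y_\alpha w_\alpha V_{g_\alpha}^*$. At the point $\vec\pi$,
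\begin{equation}\label{eq:char}
TA-\Lambda-\mathcal W=v_{\vec\pi}+\kappa E_0-\overline{\kappa E_0},
\end{equation}
so $TA-\Lambda$ has no constant term either.

Fixed vectors have colour $0$. Hence $(TA)^{\mathrm f}$ is the fixed part of
\[
\Bigl(C^1\oplus\kappa E_0\oplus\bigoplus_\alpha w_\alpha^{-1}V\Bigr)\Big/C^0,
\]
and $d\sigma$ is induced by the differential $C^1\to C^2$. On fixed parts, the kernel
of this differential has dimension $\dim(C^0)^{\mathrm f}-\mu-\nu$. Therefore
$k_{\vec\pi}=-\mu-\nu+\rho+\nu$.
\end{proof}

\begin{proposition}\label{prop:poles}
Each coefficient of $\cZ_G^{\vec g}$ is a Laurent polynomial in the $t_i^{1/2}$,
$y_\alpha^{1/2}$ and $w_\alpha$, divided by a product of factors $1-t_i^k$ with
$1\leq i\leq4$ and $k>0$.
\end{proposition}

\begin{proof}
The line bundle $\det E_h\otimes\det E_{-h}$ is trivial, and so is $\det E_h$ when
$2h=0$. For both colourings, it follows that $\det(TA-\Lambda-\mathcal W)$ is the
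square of $\mathcal L=\bigotimes\det(w_\alpha^{-1}V_{g_\alpha})$, times a monomial
$m_d$ in the $t_i$ and $y_\alpha$. Apply Lemma~\ref{lem:loc} to
$\mathcal B=m_d^{-1/2}\mathcal L^{-1}\lambda(\mathcal W)$, treating $m_d^{1/2}$ and
the $y_\alpha$ as scalars. By \eqref{eq:ahat} and \eqref{eq:char}, the point
$\vec\pi$ contributes
\[
(-1)^{\rho-\mu}\,\ah(v_{\vec\pi})\,\ah(\kappa E_0-\overline{\kappa E_0})
=(-1)^{\rho-\mu}\,\ah(v_{\vec\pi})\,(-1)^{\rk E_0-\rho}.
\]
So the coefficient of $\bq^d$ equals $\chi(H,[\cK]\otimes\mathcal B)$, up to a sign
which depends only on $d$. Now use \eqref{eq:chi}.
\end{proof}

Let $\Zd_G$ denote the specialization of $\cZ_G$ at $y^{1/2}=t_4^{1/2}$. If $\pi$
contains $(0,0,0,1)$, then $\wt(\pi)$ has the factor $[y/t_4]$, which becomes zero.
Otherwise $\pi$ is a 3D diagram and $\mu(\pi)=0$. Thus
\begin{equation}\label{eq:3d}
\Zd_G=\sum_{\pi\text{ 3D}}(-1)^{|\pi|_0}\,\ah(T_\pi^G)\prod_gq_g^{|\pi|_g},
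\qquad
T_\pi=Q_\pi-\kappa^{-1}\overline Q_\pi-\overline PQ_\pi\overline Q_\pi.
\end{equation}
Here $T_\pi^G$ has no constant term, since $\kappa^{-1}\overline Q_\pi$ has none.

\section{Counting with $\Z_n$ colouring}

We first reduce the problem to 3D diagrams. This part of the argument applies to both
groups. Let $F_d^g(y)$ be the coefficient of $\bq^d$ in $\log\cZ_G^{(g)}$. The limit
in the next lemma is the one used in \cite{FMR,KR} to pass from rank one to higher
rank.

\begin{lemma}\label{lem:factor}
The series $\cZ_G^{\vec g}$ does not depend on the $w_\alpha$. The coefficient of
$\bq^d$ in its logarithm is
\begin{equation}\label{eq:factor}
\sum_{\beta=1}^rF_d^{g_\beta}(y_\beta)
\prod_{\alpha<\beta}y_\alpha^{-d_{g_\alpha}/2}
\prod_{\alpha>\beta}y_\alpha^{d_{g_\alpha}/2}.
\end{equation}
The same holds for any other ordering of the indices $1,\dots,r$.
\end{lemma}

\begin{proof}
Replace $w_\alpha$ by $s^{j_\alpha}w_\alpha$, where $j_1<\dots<j_r$, and let
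$s\to\infty$. The terms of $v_{\vec\pi}$ which involve a single index give the
weights of the separate diagrams. There are two other kinds of terms.

First, let $\alpha\neq\beta$. Each term of $w_\beta Q_{\pi_\beta}$ of colour
$g_\alpha$, written as $w_\alpha m$, contributes $m-y_\alpha m^{-1}$ to $v_{\vec\pi}$
and $-1$ to the sign. The resulting factor $[m/y_\alpha]/[m]$ tends to
$y_\alpha^{-1/2}$ if $\alpha<\beta$, and to $y_\alpha^{1/2}$ if $\alpha>\beta$.

Second, let $\alpha<\beta$ and
$f=(Pw_\beta w_\alpha^{-1}Q_{\pi_\beta}\overline Q_{\pi_\alpha})^G$. Since
$\overline P=-\kappa^{-1}P$, the corresponding cross terms of
$-(\overline PQ\overline Q)^G$ are $\kappa^{-1}f-\overline f$. Their factor tends to
$(-\kappa^{1/2})^{\rk f}$. Now
\[
P=1-\kappa-\sum_{i=1}^3(t_i-\kappa t_i^{-1}),
\]
and the multiset $\{K_1,K_2,K_3\}$ is stable under negation. So the part of $P$ of
each colour has rank zero, and $\rk f=0$.

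Thus each coefficient of $\cZ_G^{\vec g}$ has a finite limit, and the logarithm of
the limit is given by \eqref{eq:factor}. The same argument applies whenever the
$j_\alpha$ are distinct. By Proposition~\ref{prop:poles} and Lemma~\ref{lem:rigid},
the series is independent of the $w_\alpha$, so it equals each of these limits.
\end{proof}

Comparing two orderings gives information about rank one. The comparison resembles
the change-of-framing arguments in wall-crossing theory, for which see \cite{BKLT}.

\begin{corollary}\label{cor:reduce}
To prove Theorem~\ref{thm:zn} or Theorem~\ref{thm:z2z2}, it suffices to prove it at
$y^{1/2}=t_4^{1/2}$.
\end{corollary}

\begin{proof}
Take $\vec g=(0,0)$ and equate the two versions of \eqref{eq:factor}. This gives
\[
F_d^0(y_1)\,[y_2^{d_0}]=F_d^0(y_2)\,[y_1^{d_0}].
\]
If $d_0>0$, it follows that $F_d^0(y)$ is $[y^{d_0}]$ times a function of the $t_i$.
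If $d_0=0$, then $F_d^0=0$, because every nonempty diagram has a box of colour $0$.
The coefficients of $\log\cM(f;x)$ have the same form. Such a coefficient is
determined by its value at $y=t_4$.
\end{proof}

Here is the result that we quote. In \cite{Thimm} the left side is defined by twisted
virtual structure sheaves, with the sign $(-1)^{d_0}$ included. Localization turns it
into the sum \eqref{eq:3d}.

\begin{theorem}[Thimm {\cite[main theorem]{Thimm}}]\label{thm:thimm}
Let
\[
\mathsf F(x_1,x_2,x_3)=\frac{[x_1x_2][x_1x_3][x_2x_3]}{[x_1][x_2][x_3]}.
\]
Then $\Zd_{\Z_n}=\Exp\bigl(f_n/([\kappa^{1/2}q][\kappa^{1/2}q^{-1}])\bigr)$, where
\[
f_n=\sum_{k=0}^{n-1}\mathsf F(t_1^{n-k}t_2^{-k},\,t_1^{k+1-n}t_2^{k+1},\,t_3)
+\frac{[t_1t_2]}{[t_3]}\sum_{0<i\leq j<n}\bigl(q_{[i,j]}+q_{[i,j]}^{-1}\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:zn}]
We have
\[
\sum_{k\geq1}[t_4^k]q^k=\frac{[\kappa]}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}.
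\]
Clearing denominators, one checks that whenever $x_1x_2x_3=\kappa$,
\begin{equation}\label{eq:partial}
\frac{[x_1x_2]}{[x_3][\kappa]}=\eta(x_3)+\eta(t_4),\qquad
\frac{\mathsf F(x_1,x_2,x_3)}{[\kappa]}=\eta(x_1)+\eta(x_2)+\eta(x_3)+\eta(t_4).
\end{equation}
The first sum in $f_n$ therefore telescopes to $[\kappa]\omega_n$. So
Theorem~\ref{thm:thimm} is the case $y=t_4$ of Theorem~\ref{thm:zn}, and
Corollary~\ref{cor:reduce} applies.
\end{proof}

\section{The pyramid quiver}

The \emph{pyramid quiver} is a square with one arrow in each direction along each
side. Its paths index the bricks of the pyramid partitions in \cite[\S5]{Young}. The
components of $X_1$ and $X_2$ form a representation of this quiver in two cases. For
$\ZZ$ the vertices are $0,a,c,b$ in cyclic order, and for $\Z_4$ they are $0,1,2,3$.

We will remove the operator $X_3$ by using a quadratic potential. In physics this is
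called integrating out a massive field; see \cite{Bianchi} for its effect on toric
quivers.

\begin{proposition}\label{prop:pyramid}
Put $(t_1,t_2,t_3)=(t,t,t^2)$ and $\kappa^{1/2}=t^2$. Then
\[
\Zd_{\ZZ}(q_0,q_a,q_b,q_c)=\Zd_{\Z_4}(q_0,q_1,q_2,q_3),
\quad\text{where }(q_1,q_2,q_3)=(q_a,q_c,q_b).
\]
\end{proposition}

The specialization is applied to the coefficients, where it is defined by
Proposition~\ref{prop:poles}. It need not be defined on individual diagrams.

\begin{proof}
Let $G$ be either group. Form the space $A$ of Section~\ref{sec:spaces} with $r=1$,
$g_1=0$ and $w_1=1$, but leave out $X_4$. This space is projective over the affine
quotient, whose coordinate ring is generated by traces of words in the $X_i$
\cite{King}. The weights of these traces are nonconstant monomials in $t_1,t_2,t_3$
with nonnegative exponents. So
\[
\widehat\chi(A)=\kappa^{-\dim A/2}\,
\chi\bigl(A,\ \lambda(\kappa\,TA)\otimes\det T^*A\bigr)
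\]
is defined, and its formation commutes with restriction to the subtorus $(t,t,t^2)$.

Let $W$ be any function of weight $\kappa$ on $A$. Then $dW$ is an invariant section
of $\kappa^{-1}T^*A$, and its Koszul complex has class $\lambda(\kappa\,TA)$. We
compute $\widehat\chi(A)$ with two choices of $W$.

First take $W=\tr X_1[X_2,X_3]$. Its critical scheme is the locus where the $X_i$
commute. The fixed points are the 3D diagrams, and they are reduced by
Lemma~\ref{lem:ext}. At $\pi$ we have $TA-\kappa^{-1}T^*A=T_\pi^G$, which has no
constant term. Lemma~\ref{lem:loc} applies with $\sigma=dW$ and $\tau=0$, and each
$k_\pi$ is zero because the fixed points are reduced. With \eqref{eq:ahat}, it gives
\[
\widehat\chi(A)=\sum_\pi\ah(T_\pi^G).
\]
So the coefficient of $\bq^d$ in $\Zd_G$ is $(-1)^{d_0}\widehat\chi(A)$.

Now restrict to the subtorus, where $\kappa=t_3^2$, and take $W=\tr X_3^2$. Since
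$2K_3=0$, this is a nondegenerate quadratic form on $E_{K_3}$. Its critical scheme is
therefore the smooth, possibly empty, subvariety $A'=\{X_3=0\}$. The normal bundle of
$A'$ is $\mathcal N=t_3^{-1}E_{K_3}$, and the Hessian identifies it with
$\kappa^{-1}\mathcal N^*\subset\kappa^{-1}T^*A|_{A'}$. The excess bundle of $dW$ is
thus $\kappa^{-1}T^*A'$, and the homology sheaves of the Koszul complex are
$\wedge^i(\kappa\,TA')$. Since $\det E_{K_3}$ is trivial, we also have
\[
\det T^*A|_{A'}=t_3^{\rk\mathcal N}\det T^*A'=\kappa^{\rk\mathcal N/2}\det T^*A'.
\]
It follows that $\widehat\chi(A)=\widehat\chi(A')$.

For both groups, $A'$ is the space of representations of the pyramid quiver with a
generating vector at the vertex $0$, and $t$ scales all eight arrows equally. So the
two series have the same coefficients.
\end{proof}

\section{A generating function for glued diagrams}

In this section $G=\ZZ$. Put $p=t_3^2$ and
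\[
(t_1',t_2',t_3')=(t_1t_3^2,\ t_2t_3,\ p^{-1}),
\]
so that $t_1't_2't_3'=\kappa$. Let $\cZ'$ be the series $\Zd_{\Z_2}$, with $t_i$
replaced by $t_i'$ and with its two colour variables replaced by $q_0q_c$ and
$q_aq_b$, in that order.

\begin{proposition}\label{prop:glue}
No coefficient of $\Zd_{\ZZ}\cdot\cZ'$ has a pole along a hypersurface $t_3=\zeta$
with $|\zeta|=1$.
\end{proposition}

Geometrically, the second factor is a chart at infinity which makes the third axis
compact. Cancelling poles by compactification is an idea from \cite{MNOP}. The proof
below is a direct calculation. Its last step is modelled on Monavari's description of
double nested Hilbert schemes as zero loci \cite{Monavari}.

The product counts pairs $(\pi,\pi')$ of 3D diagrams. Let $h_u$ and $k_u$ be the
heights of their columns over $u\in(\Z_{\geq0})^2$, and put $n_u=h_u+2k_u$. The $n_u$
are the column heights of a third diagram, which we call the \emph{glued diagram}. In
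the $\ZZ$ colouring, the column over $(i,j)$ alternates between $0$ and $c$ if
$i\equiv j\pmod2$, and between $a$ and $b$ otherwise. So the monomial in the $q_g$
attached to $(\pi,\pi')$ is that of the glued diagram. The sign
$(-1)^{|\pi|_0+|\pi'|_0}$ is given by the exponent of $q_0$ in this monomial.

We may therefore fix the $n_u$, and study the finite sum
\[
\Sigma=\sum_{h+2k=n}\ah\bigl(T_\pi^G+T_{\pi'}^{\Z_2}(t')\bigr).
\]
Let $S=\{u:n_u>0\}$, and let $e_1,e_2$ be the unit vectors. An \emph{edge} is a pair
$(u,u+e_i)$ with $u\in S$. A \emph{diagonal} is a pair $(u,u+e_1+e_2)$ with $u\in S$.
For an edge or diagonal $\varepsilon=(u,u')$, put
\[
N_\varepsilon=\Bigl\lfloor\frac{n_u-n_{u'}}2\Bigr\rfloor,\qquad
k_\varepsilon=k_u-k_{u'},\qquad
\Pi_\varepsilon(\xi)=\prod_{j=0}^{N_\varepsilon}(\xi-p^j).
\]
The conditions $k_u\geq k_{u'}$ and $h_u\geq h_{u'}$ together say that
$0\leq k_\varepsilon\leq N_\varepsilon$.

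\begin{lemma}\label{lem:summand}
There is a function $\Psi$ of the $t_i$ and of variables $z_u$, $u\in S$, depending
only on the glued diagram, such that each summand of $\Sigma$ equals
\[
\Psi\big|_{z_u=p^{-k_u}}\cdot
\frac{\prod_{\varepsilon\text{ diagonal}}\Pi_\varepsilon'(p^{k_\varepsilon})}
{\prod_{\varepsilon\text{ edge}}\Pi_\varepsilon'(p^{k_\varepsilon})}.
\]
Up to sign, $\Psi$ is a monomial in $\kappa^{1/2}$, the $t_i$ and the $z_u$, times a
product of factors $(1-t_1^it_2^jt_3^lz^\gamma)^{\pm1}$ with $(i,j)\neq(0,0)$. All
exponents are integers.
\end{lemma}

\begin{proof}
Take variables $x_u$ for $u\in S$, and put $x_u=1$ for all other
$u\in(\Z_{\geq0})^2$. Define Laurent polynomials in $t_1,t_2$ and the $x_u$ by
\begin{gather*}
L=\sum_{u\in S}t_1^{u_1}t_2^{u_2}(1-x_u),\qquad B=L-(1-t_1^{-1})L\overline L,\\
C=B+\frac{\overline B}{t_1t_2}
=L+\frac{\overline L}{t_1t_2}-(1-t_1^{-1})(1-t_2^{-1})L\overline L.
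\end{gather*}
At $x_u=t_3^{h_u}$ we have $L=(1-t_3)Q_\pi$. Hence $\phi_\pi=B/(1-t_3)$ is a Laurent
polynomial, and
\[
T_\pi=\frac{C}{1-t_3}=\phi_\pi-\kappa^{-1}\overline\phi_\pi.
\]
The same formulae hold for $\pi'$, with the variables $t_i'$. In terms of
$z_u=p^{-k_u}$, the substitutions are $x_u=t_3^{n_u}z_u$ for $\pi$ and $x_u=z_u$ for
$\pi'$.

Let us follow one monomial $t_1^it_2^jx^\gamma$ through both substitutions. We use
\[
\frac1{1-t_3}=\frac{1+t_3}{1-p},\qquad\frac1{1-t_3'}=\frac{-p}{1-p},
\]
and the fact that $t_1^it_2^jt_3^l$ has colour $0$ exactly when
$i\equiv j\equiv l\pmod 2$. If $i\not\equiv j$, the monomial contributes nothing of
colour $0$ to either diagram. If $i\equiv j$, its two contributions of colour $0$ add
up to
\begin{equation}\label{eq:Phi}
t_1^it_2^jz^\gamma\cdot\frac{t_3^{\,l}-t_3^{\,2i+j+2}}{1-t_3^2},
\end{equation}
where $l$ is whichever of $\sum n_u\gamma_u$ and $1+\sum n_u\gamma_u$ has the parity
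of $j$. The two exponents in the numerator have the same parity, so \eqref{eq:Phi} is
a Laurent polynomial.

Let $\Phi$ be the linear map which sends $t_1^it_2^jx^\gamma$ to $0$ in the first
case and to \eqref{eq:Phi} in the second. It depends only on the glued diagram. By
\eqref{eq:half}, the summand of $\Sigma$ is
\[
\kappa^{\rk\Phi(B)/2}\,\det\Phi(B)\ \lambda(-\Phi(C)),
\]
where we substitute $z_u=p^{-k_u}$ in $\Phi(B)$ and $\Phi(C)$. Let $C^\circ$ be the
part of $C$ which involves neither $t_1$ nor $t_2$. The first two factors, and
$\lambda(-\Phi(C-C^\circ))$, have the form allowed in $\Psi$.

It remains to treat $C^\circ$. Put
$D_u=x_u-x_{u+e_1}-x_{u+e_2}+x_{u+e_1+e_2}$. This vanishes for $u\notin S$, and
$\sum D_u=x_{(0,0)}-1$. Reading off the constant term in $t_1,t_2$ gives
\begin{align*}
C^\circ&=1-x_{(0,0)}+\sum_{u\in S}(1-x_u^{-1})D_u=-\sum_{u\in S}x_u^{-1}D_u\\
&=\sum_{(u,u')\text{ edge}}\Bigl(\frac{x_{u'}}{x_u}-1\Bigr)
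-\sum_{(u,u')\text{ diagonal}}\Bigl(\frac{x_{u'}}{x_u}-1\Bigr).
\end{align*}
Let $\varepsilon=(u,u')$, $N=N_\varepsilon$ and $k=k_\varepsilon$. By \eqref{eq:Phi},
$\Phi(x_{u'}/x_u-1)$ specializes to
\[
p^k\,\frac{p^{-N}-p}{1-p}-1=\sum_{0\leq j\leq N,\ j\neq k}p^{k-j}.
\]
Applying $\lambda$ to this gives
$(-1)^Np^{-N(N+1)/2}\cdot p^k\cdot\Pi_\varepsilon'(p^k)$. As $p^k=z_{u'}/z_u$,
everything except $\Pi_\varepsilon'(p^k)$ can be absorbed into $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
A \emph{labelling} is a choice of an integer
$0\leq k_\varepsilon\leq N_\varepsilon$ for each edge. Unit steps which start outside
$S$ are given the label $0$. Call a labelling \emph{closed} if, for each diagonal,
the two paths of two unit steps joining its ends have the same total label.

Every pair $(\pi,\pi')$ in the sum $\Sigma$ gives a closed labelling. Conversely,
given a closed labelling, let $k_u$ be the total label of any increasing path from
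$u$ to the complement of $S$. Both $k$ and $n-2k$ are weakly decreasing and vanish
outside $S$, so they are the heights of a pair of diagrams. Thus $\Sigma$ is a sum
over closed labellings.

Introduce a variable $\xi_\varepsilon$ for each edge, and attach the value $1$ to the
other unit steps. In $\Psi$, replace $z_u$ by the product of the
$\xi_\varepsilon^{-1}$ along the path from $u$ in the direction $e_1$. For a diagonal
$\varepsilon$, let $\xi^+$ and $\xi^-$ be the products of the variables along its two
paths, and form the polynomial
\[
\Theta_\varepsilon=
\frac{\Pi_\varepsilon(\xi^+)-\Pi_\varepsilon(\xi^-)}{\xi^+-\xi^-}.
\]
Suppose that $p$ is not a root of unity. Take any labelling, and set each edge
variable equal to $p$ raised to its label. Both $\xi^+$ and $\xi^-$ are then roots of
$\Pi_\varepsilon$, because
$\lfloor i/2\rfloor+\lfloor j/2\rfloor\leq\lfloor(i+j)/2\rfloor$. So
$\Theta_\varepsilon$ equals $\Pi_\varepsilon'(\xi^+)$ if $\xi^+=\xi^-$, and is zero
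otherwise.

We may therefore replace the numerator in Lemma~\ref{lem:summand} by
$\prod\Theta_\varepsilon$, and sum over \emph{all} labellings. This sum is a sum of
residues:
\begin{equation}\label{eq:contour}
\Sigma=\oint\!\cdots\!\oint\ \Psi
\prod_{\varepsilon\text{ diagonal}}\Theta_\varepsilon
\prod_{\varepsilon\text{ edge}}
\frac{d\xi_\varepsilon}{2\pi\sqrt{-1}\;\Pi_\varepsilon(\xi_\varepsilon)}.
\end{equation}
To specify the contours, choose a point at which $|t_3|=1$ and $|t_1|,|t_2|$ are
multiplicatively independent. By Lemma~\ref{lem:summand}, $\Psi$ is holomorphic when
$(t_1,t_2,t_3)$ is near this point and all $\xi_\varepsilon$ lie in a thin closed
annulus around the unit circle. We integrate each variable over the boundary of this
annulus.

Near the chosen point, all roots of the $\Pi_\varepsilon$ lie inside the annulus. So
the right side of \eqref{eq:contour} is holomorphic there, and it equals $\Sigma$
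whenever $p$ is not a root of unity. Such points are dense in the hypersurface
$t_3=\zeta$, so $\Sigma$ has no pole along it.
\end{proof}

\section{Counting $\ZZ$-coloured 4D Young diagrams}

\begin{proof}[Proof of Theorem~\ref{thm:z2z2}]
Let $\mathcal R$ be the right side of the theorem at $y=t_4$. By
Corollary~\ref{cor:reduce}, we must show that $\Zd_{\ZZ}=\mathcal R$. Let $\Delta$ be
any coefficient of $\log\Zd_{\ZZ}-\log\mathcal R$. By \eqref{eq:half}, it is a
rational function on the torus with coordinates $t_1$, $t_2$ and $\kappa^{1/2}$. By
Proposition~\ref{prop:poles}, its poles lie on hypersurfaces $t_i=\zeta$, where
$1\leq i\leq4$ and $\zeta$ is a root of unity.

We first remove the poles with $i\leq3$. By Theorem~\ref{thm:zn} for $n=2$, at
$y=t_4$,
\[
\cZ'=\cM\bigl(\eta(t_1^2t_3^4)+\eta(t_2^2t_3^2)-2\eta(t_3^2)+2\eta(t_4);1\bigr)\,
\tM\bigl(-\eta(t_3^2)+\eta(t_4);q_aq_b\bigr).
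\]
All occurrences of $\eta(t_3^2)$ cancel in the product $\mathcal R\cZ'$. So the
coefficients of $\log(\mathcal R\cZ')$ have no pole along $t_3=\zeta$. By
Proposition~\ref{prop:glue}, neither do those of $\log(\Zd_{\ZZ}\cZ')$. Subtracting,
we see that $\Delta$ has no such pole. Both $\Zd_{\ZZ}$ and $\mathcal R$ are
unchanged when $(t_1,t_2,t_3)$ and $(q_a,q_b,q_c)$ are permuted simultaneously, so
there are no poles along $t_1=\zeta$ or $t_2=\zeta$ either. Hence $\Delta$ is a
Laurent polynomial in $t_1$ and $t_2$ over the field $\C(\kappa^{1/2})$.

Next, scale $t_1$ and $t_2$ by powers of $s$, keeping $\kappa$ fixed, and let
$s\to\infty$. Each factor $[\kappa m]/[m]$ in \eqref{eq:half} has a finite nonzero
limit, and each $\eta(m)$ has a finite limit. By Lemma~\ref{lem:rigid}, $\Delta$
depends only on $\kappa^{1/2}$.

Finally, put $(t_1,t_2,t_3)=(t,t,t^2)$ and $\kappa^{1/2}=t^2$. Then
\begin{gather*}
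\theta_1=\theta_2=-\frac1{[t_4]}=\eta(t^2)-\eta(t^4)=\eta(t_3)+\eta(t_4),\\
\theta_3=0,\qquad\omega=4\eta(t^2)-2\eta(t^4)=\omega_4.
\end{gather*}
When $(q_1,q_2,q_3)=(q_a,q_c,q_b)$, the six monomials $q_{[i,j]}$ are
\[
q_a,\quad q_b,\quad q_c,\quad q_aq_c,\quad q_bq_c,\quad q_aq_bq_c.
\]
So $\mathcal R$ specializes to the formula for $\Zd_{\Z_4}$ in Theorem~\ref{thm:zn}.
By Proposition~\ref{prop:pyramid}, $\Delta$ vanishes at $\kappa^{1/2}=t^2$ for
generic $t$. Therefore $\Delta=0$.
\end{proof}

The factor which disappears in this specialization is the one in $q_aq_b$. It
corresponds to the factor by which the $\ZZ$ series differs from the series for
pyramid partitions in \cite[\S7]{Young}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\widetilde\Omega_d$ be the coefficient of $\bq^d$ in
$\log\Exp(\sum\Omega_d\bq^d)$. Theorems~\ref{thm:zn} and~\ref{thm:z2z2} say that
$F_d^0(y)=[y^{d_0}]\widetilde\Omega_d$. The table defining $\Omega_d$ is invariant
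under translation by $G$, so $F_d^g(y)=[y^{d_g}]\widetilde\Omega_d$ for every $g$.
The sum \eqref{eq:factor} now telescopes to
$[y_1^{d_{g_1}}\cdots y_r^{d_{g_r}}]\widetilde\Omega_d$, as required.
\end{proof}

\section{Future work}

We have treated only abelian groups. For a non-abelian subgroup of $SO(3)$ or $SU(2)$
the torus is smaller, and its fixed points need not be isolated. The argument of
Proposition~\ref{prop:pyramid} may still help with the dihedral groups, for which the
square of the third coordinate is invariant.

We also do not treat diagrams with infinite legs. These are needed for the stable
pair invariants of the crepant resolution, for which \cite{CKM} gives a separate
conjectural formula. It would be interesting to know whether
Corollary~\ref{cor:reduce} has an analogue in that setting.

\appendix
\section{Donaldson--Thomas theory of $[\C^4/G]$ and its crepant resolution}

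\subsection{The orbifold}
For $r=1$ and $g_1=0$, the scheme $H$ of Section~\ref{sec:spaces} is the Hilbert
scheme of $[\C^4/G]$ in the class $d$. It is the zero scheme of the isotropic section
$(\sigma,\tau)$ of $\Lambda\oplus\Lambda^*$, and the splitting provides an
orientation. The $K$-theoretic Donaldson--Thomas invariant of \cite{CKM} is defined
by localization. It is the sum of the terms $\pm\ah(v_\pi)$, with signs determined by
the orientation. For the orientation above, the sign at a fixed point is that of
Lemma~\ref{lem:loc}; see \cite[\S1.4]{KR}. So the proof of
Proposition~\ref{prop:poles} identifies the invariant with the coefficient of $\bq^d$
in $\cZ_G$, up to an overall sign for each $d$. That sign can be absorbed into the
orientation. The identities \eqref{eq:partial} convert our formulae to the bracket
notation of \cite{CKM}.

\subsection{The crepant resolution}
Let $Y_G$ be the $G$-Hilbert scheme of $\C^3$. For $\Z_n$, the weights of its toric
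charts are the triples in Theorem~\ref{thm:thimm}. For $\ZZ$ they are
\[
(\kappa/t_1^2,\ \kappa/t_2^2,\ \kappa/t_3^2)\quad\text{and}\quad
(t_i^2,\ t_j^2,\ t_k^2/\kappa),
\]
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. By
\eqref{eq:partial}, the sum of $\mathsf F/[\kappa]$ over the charts is $\omega_n$ or
$\omega$, respectively. So the first factor in each of Theorems~\ref{thm:zn}
and~\ref{thm:z2z2} is the product of the uncoloured series over the charts of
$Y_G\times\C$.

Cao, Kool and Monavari show that their crepant resolution conjecture follows from
their conjectures for the orbifold and for stable pairs on $Y_G\times\C$. Our
theorems settle the orbifold side. We do not prove the stable pair side.

\subsection{Two specializations}
Put $t_i=e^{\epsilon s_i}$ and $y=e^{\epsilon m}$, where $s_1+\dots+s_4=0$, and let
$\epsilon\to0$. Since $\rk v_\pi=0$, each weight has a limit, and we obtain the
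cohomological partition function. The factor $\cM(f;x)$ tends to $M(x,q)$ raised to
the power $\lim[y]f$. For $f=\omega$, $\theta_i$ and $1/[t_4]$, these powers are
\[
\frac m{s_1}+\frac m{s_2}+\frac m{s_3}+\frac{4m}{s_4},\qquad
\frac m{2s_i}+\frac m{s_4},\qquad\frac m{s_4}.
\]

Alternatively, put $y=t_4$ and let $\kappa^{1/2}\to1$. We have
$T_\pi^G=\phi-\kappa^{-1}\overline\phi$, where $\phi$ is the Zariski tangent space of
the Hilbert scheme of $[\C^3/G]$ at $\pi$. By Lemma~\ref{lem:ext}, $\phi$ contains no
power of $\kappa$. So \eqref{eq:half} shows that $\ah(T_\pi^G)$ tends to
$(-1)^{\rk\phi}$. Bryan computed this sign in \cite[Appendix~A]{Young}: it is
$(-1)^{|\pi|_0}$ for $\Z_n$, and $(-1)^{|\pi|-|\pi|_0}$ for $\ZZ$. Thus $\wt(\pi)$
tends to $1$ in the first case and to $(-1)^{|\pi|}$ in the second. On the other
side, $\cM(f;x)$ tends to $M(x,q)$ raised to the power $\lim[t_4]f$. In this way
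Theorem~\ref{thm:zn} becomes \cite[Theorem~1.4]{Young}, and Theorem~\ref{thm:z2z2}
becomes \cite[Theorem~1.5]{Young} with each $q_g$ replaced by $-q_g$.

\begin{thebibliography}{99}

\bibitem{Bianchi} M.~Bianchi, S.~Cremonesi, A.~Hanany, J.~F.~Morales,
D.~Ricci Pacifici and R.-K.~Seong, \emph{Mass-deformed brane tilings},
J. High Energy Phys. (2014).

\bibitem{BKLT} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm, \emph{Wall-crossing for
equivariant DT4 invariants}, arXiv:2608.23515.

\bibitem{CK} Y.~Cao and M.~Kool, \emph{Zero-dimensional Donaldson--Thomas invariants
of Calabi--Yau 4-folds}, Adv. Math. \textbf{338} (2018).

\bibitem{CKM} Y.~Cao, M.~Kool and S.~Monavari, \emph{A Donaldson--Thomas crepant
resolution conjecture on Calabi--Yau 4-folds}, Trans. Amer. Math. Soc. \textbf{376}
(2023), arXiv:2301.11629.

\bibitem{Cirafici} M.~Cirafici, \emph{On the M2-brane index on noncommutative crepant
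resolutions}, Lett. Math. Phys. \textbf{112} (2022), arXiv:2111.01102.

\bibitem{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, \emph{Higher rank K-theoretic
Donaldson--Thomas theory of points}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. \textbf{45} (1994).

\bibitem{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture},
arXiv:2507.02852.

\bibitem{Lin} Y.~Lin, \emph{On the 1-leg Donaldson--Thomas $\ZZ$-vertex},
arXiv:2512.24196.

\bibitem{Liu} X.~Liu, \emph{Donaldson--Thomas invariants of $[\C^4/\Z_r]$},
arXiv:2507.21582.

\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande,
\emph{Gromov--Witten theory and Donaldson--Thomas theory, II}, Compos. Math.
\textbf{142} (2006).

\bibitem{Monavari} S.~Monavari, \emph{Double nested Hilbert schemes and the local
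stable pairs theory of curves}, Compos. Math. \textbf{158} (2022).

\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{Donaldson--Thomas invariants for
3-Calabi--Yau varieties of dihedral quotient type}, arXiv preprint (2021).

\bibitem{Nekrasov} N.~Nekrasov, \emph{Magnificent four}, Adv. Theor. Math. Phys.
\textbf{24} (2020).

\bibitem{NP} N.~Nekrasov and N.~Piazzalunga, \emph{Magnificent four with colors},
Comm. Math. Phys. \textbf{372} (2019).

\bibitem{OT} J.~Oh and R.~P.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I},
Duke Math. J. \textbf{172} (2023).

\bibitem{Okounkov} A.~Okounkov, \emph{Lectures on K-theoretic computations in
enumerative geometry}, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017.

\bibitem{ST} R.~J.~Szabo and M.~Tirelli, \emph{Instanton counting and
Donaldson--Thomas theory on toric Calabi--Yau four-orbifolds}, arXiv:2301.13069.

\bibitem{Thimm} F.~Thimm, \emph{K-theoretic Donaldson--Thomas theory of
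$[\C^2/\mu_r]\times\C$ and factorization}, arXiv:2404.15820.

\bibitem{Thomason} R.~W.~Thomason, \emph{Une formule de Lefschetz en K-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992).

\bibitem{Young} B.~Young, with an appendix by J.~Bryan, \emph{Generating functions for
colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds},
Duke Math. J. \textbf{152} (2010), arXiv:0802.3948.

\end{thebibliography}

\end{document}
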